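\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Two doubles of a convex arc]{Two doubles of a convex arc with the same Marvizi--Melrose invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhovsky and Kaloshin found two non-isometric smooth strictly convex domains that have the same Marvizi--Melrose invariants and carry periodic billiard orbits of equal perimeter and equal, arbitrarily large, period. We give a short proof of their theorem which needs neither Lazutkin coordinates nor an infinite perturbation scheme. We close up one convex arc in two ways, by a reflection and by a half-turn. A minimax argument shows that the two domains always have the same invariants. For a quartic arc with a single bump, they also share an orbit of every prime period.
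\end{abstract}
\maketitle

Let $\Omega\subset\R^2$ be a compact strictly convex domain, by which we always mean one with $C^\infty$ boundary of positive curvature. Its \emph{length spectrum} consists of the multiples of the perimeters of its periodic billiard orbits and of its boundary. The positive singular times of the Dirichlet wave trace lie in the closure of this set \cite{AM,PS}. Periodic orbits therefore bear on the question of Kac \cite{Kac}, whether the Laplace spectrum determines the domain.

Call a periodic orbit \emph{simple} if it is a convex polygon traversed once. Write $l_q$ and $L_q$ for the infimum and the supremum of the perimeters of simple orbits of period $q$, and $O(q^{-\infty})$ for a quantity that decays faster than every power of $1/q$. The invariants in our title are defined by the following result.

\begin{theorem*}[Marvizi--Melrose \cite{MM}]
For each strictly convex domain there are numbers $\ell_0,\ell_1,\dots$ such that, as $q\to\infty$,
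\begin{equation}\label{eq:MM}
L_q-l_q=O(q^{-\infty}),\qquad L_q\sim\sum_{k\geq0}\ell_k\,q^{-2k}.
\end{equation}
\end{theorem*}

The $\ell_k$ are the \emph{Marvizi--Melrose invariants}. One is led to ask:
\medskip

\emph{Can two different shapes have the same sequence $\{\ell_k\}_{k\geq0}$?}
\medskip

\noindent Buhovsky and Kaloshin showed that they can. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Buhovsky--Kaloshin \cite{BK}]\label{thm:main}
There are non-isometric $C^\infty$ strictly convex domains $\Omega,\Omega'\subset\R^2$ whose Marvizi--Melrose invariants coincide. In addition, for some sequence $q_n\to\infty$ and every $n$, the two domains have periodic orbits of period $q_n$ with equal perimeters.
\end{theorem}

In \cite{BK}, several symmetric arcs are glued in two different orders. The arcs are perturbed infinitely many times, using estimates in Lazutkin coordinates, so that infinitely many simple orbits pass through all the junctions. As noted in \cite{BK}, the first assertion alone also follows from the integral formulas for the invariants in \cite{MM}. Vig \cite[Example~1.4]{V} uses these formulas to obtain continuous families with constant invariants, by sliding bumps along a circle.

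We keep from \cite{BK} the idea of assembling the same pieces in two ways, but prove the two assertions separately, each by a variational argument. The only result we quote is \eqref{eq:MM}; in particular, the integral formulas are not used. Our $q_n$ are all the primes, and they are least periods. The orbits built in \cite{BK} are also simple, which Theorem~\ref{thm:main} does not assert and our example does not provide. In Section~\ref{sec:simple}, which is not needed for the theorem, we recover this property too, by a short iteration.

Several ingredients have a history. Maximal and minimax polygons go back to Birkhoff \cite{B}. For maximal symmetric orbits see \cite{DKW}, and for the gradient flow of length in symmetric tables see \cite{ORS}. That maximizing orbits stay away from flat points is the idea behind Mather's theorem \cite{M}. Flipping a bump that a family of orbits never visits is familiar from the non-convex Penrose--Lifshits mushrooms, see \cite{FK}.

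\section{Construction of the two domains from one arc}

Identify $\R^2$ with $\C$. Let $\gamma$ be an arc in the upper half-plane that joins a point $A>0$ to $-A$, and let $\bar\gamma$ be its mirror image in the real axis. The \emph{doubles} of $\gamma$ are the domains $\Omega$ and $\Omega'$ with
\[
\partial\Omega=\gamma\cup\bar\gamma,\qquad \partial\Omega'=\gamma\cup(-\gamma).
\]
We call $\gamma$ \emph{admissible} if both doubles are smooth and strictly convex. For example, if a strictly convex domain is symmetric in both axes, then the upper half of its boundary is admissible. So is any smooth, $C^2$-small perturbation of that half supported away from the endpoints. We call $\gamma$ \emph{asymmetric} if it is not symmetric in the imaginary axis.

\begin{remark}\label{rem:noniso}
The doubles of an admissible asymmetric arc are not isometric, because $\Omega'$ has a centre of symmetry and $\Omega$ has none. Indeed, a central symmetry of $\Omega$ would exchange the two points $\pm A$ with vertical tangent. Its centre would be $0$, which forces $\gamma=-\bar\gamma$.
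\end{remark}

Let $M_n$ be the greatest length of a broken line from $A$ to $-A$ with $n$ links whose vertices lie on $\gamma$ in their natural order. We use two lemmas, proved in Sections~\ref{sec:minimax} and~\ref{sec:prime}.

\begin{lemma}\label{lm:minimax}
If $\gamma$ is admissible and $n\geq2$, then in each of the two doubles
\[
l_{2n}\leq 2M_n\leq L_{2n}.
\]
\end{lemma}

\begin{lemma}\label{lm:prime}
Suppose that a strictly convex domain $\Omega_0$ has diameter $D$ and contains a disc of radius $r$. For every prime $q$, it has a billiard orbit of least period $q$ that reflects only at points of curvature at least $r/D^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
\[
\Omega_0=\{x^4+x^2/20+y^2\leq1\}.
\]
The polynomial has positive definite Hessian, so $\Omega_0$ is strictly convex. It contains a disc of radius $r=1/2$ and lies in $[-1,1]^2$, so $r/D^2\geq1/16$. The curvature at $(0,\pm1)$ is only $1/20$. Hence there is $\delta>0$ such that none of the orbits given by Lemma~\ref{lm:prime} has a vertex in the strip $|x|<\delta$.

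Obtain $\gamma$ from the upper half of $\partial\Omega_0$ by adding a non-zero, smooth, $C^2$-small bump supported in $0<x<\delta$. This arc is admissible and asymmetric, so its doubles $\Omega,\Omega'$ are not isometric.

By Lemma~\ref{lm:minimax} and \eqref{eq:MM}, the expansion $2M_n\sim\sum_k\ell_k(2n)^{-2k}$ holds with the invariants of either double. An asymptotic expansion determines its coefficients, so the invariants coincide.

Finally, $\partial\Omega$ and $\partial\Omega'$ agree with $\partial\Omega_0$ near every vertex of the orbits above. Thus for each prime $q$ one and the same polygon is an orbit of least period $q$ in both domains.
\end{proof}

\subsection{A proof of Lemma~\ref{lm:minimax}}\label{sec:minimax}

A longest inscribed broken line with a given number of ordered vertices has no repeated vertex, since a spare vertex could be used to subdivide a link and gain length. By first variation, it obeys the reflection law at every vertex that is free to move. In particular, $L_q$ is the greatest perimeter of an inscribed convex $q$-gon.

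Let $P$ be a broken line realizing $M_n$. By symmetry, $P\cup\bar P$ obeys the reflection law at $\pm A$ as well. It is therefore a simple orbit in $\Omega$, which proves both inequalities for $\Omega$. The convex polygon $P\cup(-P)$ is inscribed in $\Omega'$, so $2M_n\leq L_{2n}(\Omega')$. It remains to find a simple orbit in $\Omega'$ of period $2n$ and perimeter at most $2M_n$.

Parametrize $\partial\Omega'$ by arc length as $z(s)$, with $z(0)=A$, $z([0,a])=\gamma$ and $z(s+a)=-z(s)$. On the convex set
\[
X=\{s\in\R^n:\ s_0<s_1<\dots<s_{n-1}<s_0+a\},
\]
with the convention $s_{j+n}=s_j+a$, define
\[
F(s)=\sum_{j=0}^{n-1}|z(s_{j+1})-z(s_j)|.
\]
Note that $F(s)\leq M_n$ whenever $s_0=0$. Let $\alpha_j,\beta_j\in(0,\pi)$ be the angles that the chord $z(s_{j+1})-z(s_j)$ makes with $z'(s_j)$ and $z'(s_{j+1})$. They are $n$-periodic in $j$, and
\[
\partial F/\partial s_j=\cos\beta_{j-1}-\cos\alpha_j .
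\]
So a critical point $s\in X$ gives a simple orbit $z(s_0),\dots,z(s_{2n-1})$ of perimeter $2F(s)$, and we need a critical point with $F\leq M_n$.

Consider the flow $\dot s=\nabla F(s)$. If $K$ is the maximal curvature, then $\alpha_j+\beta_j\leq K(s_{j+1}-s_j)$, and therefore
\[
\dot s_{j+1}-\dot s_j\ \geq\ \cos\alpha_j+\cos\beta_j-2\ \geq\ -K(s_{j+1}-s_j).
\]
Thus no gap closes in finite time. Since also $|\dot s_j|\leq2$, the flow is defined in $X$ for all $t\geq0$.

Fix $T>0$. The value $s_0(T)$ depends continuously on the initial point and differs from $s_0(0)$ by at most $2T$. It therefore takes both signs, and vanishes for some trajectory. Along this trajectory $0\leq F\leq M_n$ for $0\leq t\leq T$, and
\[
\int_0^T|\nabla F(s(t))|^2\,dt=F(s(T))-F(s(0))\leq M_n .
\]
Hence there is a point of $X$ at which $F\leq M_n$ and $|\nabla F|^2\leq M_n/T$. After a shift by a multiple of $(a,\dots,a)$, it has $s_0\in[0,a]$.

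Let $T\to\infty$ and take a limit point $s$ in the closure of $X$. The angles extend continuously to the closure, where $\alpha_j,\beta_j$ both vanish if $s_j=s_{j+1}$ and are both positive otherwise. At the limit point, $F\leq M_n$ and $\beta_{j-1}=\alpha_j$ for all $j$. If one gap vanished, so would the next, and hence all of them. This is impossible because $s_n-s_0=a$. So $s\in X$ is the required critical point. \qed

\subsection{A proof of Lemma~\ref{lm:prime}}\label{sec:prime}

Choose points $z_j\in\Omega_0$, $j\in\Z/q\Z$, that maximize $\sum_j|z_{j+1}-z_j|$, with no restriction on their order. Moving $z_j$ alone cannot increase the sum, so $\Omega_0$ is contained in
\[
E_j=\bigl\{z:\ |z-z_{j-1}|+|z-z_{j+1}|\leq|z_j-z_{j-1}|+|z_j-z_{j+1}|\bigr\}.
\]
In particular $E_j$ has interior points. It is thus a solid ellipse, possibly a disc, with $z_j$ on its boundary and the foci $z_{j\pm1}$ in its interior. It follows that $z_j\neq z_{j\pm1}$, that $z_j\in\partial\Omega_0$, and that $\partial\Omega_0$ touches $\partial E_j$ from the inside at $z_j$. By the focal property of the ellipse, the reflection law holds there. So $(z_j)$ is a billiard orbit. Its least period divides $q$ and is not $1$, hence equals $q$.

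The semi-axes $a\geq b$ of $E_j$ satisfy $a\leq D$ and $b\geq r$. The curvature of $\partial\Omega_0$ at $z_j$ is at least that of $\partial E_j$, which is everywhere at least $b/a^2\geq r/D^2$. \qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\subsection{A complement: simple orbits}\label{sec:simple}

We show that, for another arc $\gamma$, the orbits in Theorem~\ref{thm:main} can be taken to be simple. Here we do use successive perturbations that avoid the earlier orbits, as in \cite{BK}. Thanks to Lemma~\ref{lm:minimax}, each step only has to tilt two tangent lines.

\begin{lemma}\label{lm:tilt}
Let $\gamma$ be an admissible arc that coincides with the unit circle near its endpoints $\pm1$. For all large $n$ there is an admissible arc $\gamma_n$ whose doubles have simple orbits of period $2n$ with equal perimeters. It differs from $\gamma$ only on a compact subarc that does not contain $1$. As $n\to\infty$, this subarc shrinks to the point $1$ and $\gamma_n\to\gamma$ in $C^\infty$.
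\end{lemma}

\begin{proof}
Let $P$ realize $M_n$. Since $M_n$ tends to the length of $\gamma$, strict convexity forces the longest link of $P$ to tend to $0$. By the reflection law, the vertices of $P$ on each circular end of $\gamma$ are equally spaced, with angular step $\varphi$ near $1$ and $\psi$ near $-1$. There are only $n$ links, so $\varphi,\psi\geq c/n$ with $c>0$ independent of $n$.

In the polygon $P\cup(-P)$, the neighbours of $1$ are $e^{i\varphi}$ and $e^{-i\psi}$. Moving the vertex $1$ to the middle of the arc between them increases the perimeter by
\[
4\sin\frac{\varphi+\psi}{4}\,\Bigl(1-\cos\frac{\varphi-\psi}{4}\Bigr).
\]
This gain is at most $L_{2n}(\Omega')-2M_n$, which is $O(n^{-\infty})$ by Lemma~\ref{lm:minimax} and \eqref{eq:MM}. Hence $\varphi-\psi=O(n^{-\infty})$.

Obtain $Q$ from $P$ by replacing the vertex $e^{i\varphi}$ with $e^{i\psi}$. The first three links of $Q$ subtend the angles $\psi$, $2\varphi-\psi$, $\varphi$. At the inner vertices of $Q$, the reflection law can fail only at the polar angles $\theta_1=\psi$ and $\theta_2=2\varphi$, and turning the tangents there by $O(|\varphi-\psi|)$ restores it. To do so, fix a smooth compactly supported function $\chi$ with $\chi(0)=1$, and replace the circular end at $1$ by the polar graph
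\[
r=1+\sum_{j=1}^{2}c_j\,(\theta-\theta_j)\,\chi\bigl(n^2(\theta-\theta_j)\bigr),
\]
where $c_j=O(n^{-\infty})$ are the required slopes. For large $n$ the two bumps have disjoint supports that miss all other vertices, and they tend to $0$ in $C^\infty$. Call the new arc $\gamma_n$. Then $Q$ is a billiard path in $\gamma_n$ that meets it at the same angle $\psi/2$ at both ends. So $Q\cup\bar Q$ and $Q\cup(-Q)$ are the required orbits.
\end{proof}

Start with an admissible asymmetric arc that differs from the unit semicircle only for $\pi/3<\theta<2\pi/3$. Fix a small $\varepsilon>0$ and apply Lemma~\ref{lm:tilt} repeatedly. At step $m\geq1$, take $n_m>n_{m-1}$ so large that the change of the polar radius is less than $2^{-m}\varepsilon$ in $C^{m+1}$ and is supported in $0<\theta<\pi/3$, closer to $1$ than all earlier bumps and all earlier vertices other than $1$.

The sum of the changes converges in $C^\infty$, is $C^2$-small, and vanishes to infinite order at $\theta=0$. The limit arc is therefore admissible, and it is still asymmetric. No step moves an earlier vertex or the tangent there, so the doubles of the limit arc have simple orbits of period $2n_m$ with equal perimeters for every $m$. They are non-isometric by Remark~\ref{rem:noniso}, and have the same invariants by \eqref{eq:MM}.

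\end{document}
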